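\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Deconvolution of repeated measurements:\\ an unknown noise law costs only a power of the sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the density of a random vector from repeated measurements whose additive errors are independent and have a common unknown law. We prove that, for every centered noise law with finite variance, $n$ pairs of measurements give a risk at most a constant times the minimax risk of classical deconvolution with that law known and $n^c$ observations. The exponent $c>0$ is uniform over the noise laws, whose characteristic functions may have arbitrary zeros, gaps and decay. Unknown noise therefore preserves polynomial convergence and leaves logarithmic rates unchanged. The result holds on Sobolev classes in every dimension, for bounded signals, for polynomial tails, and for tails $\exp(-|x|^\kappa)$ with $\kappa\neq1$. It is false for $\kappa=1$. Under a mild continuity condition, $2p$ measurements with unknown noise match $p$ measurements with known noise in the same sense, and $2p-1$ do not. For $\kappa>1$ and for bounded signals, one estimator, computed by linear least squares, adapts to the noise, the tails and the smoothness.
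\end{abstract}

\section{Introduction}

The accuracy with which a density can be recovered from noisy observations depends strongly on the law of the noise. When this law is known, the optimal rate ranges from a power of the sample size to a power of its logarithm \cite{CH88,Fan91}, and zeros of the characteristic function may affect it \cite{BG21}. When the law is unknown, a standard remedy is to measure each unit several times:
\[
Y_{i,j}=X_j+\varepsilon_{i,j},\qquad i=1,\dots,2p,\quad j=1,\dots,n .
\]
The basic question is whether such repetitions can replace knowledge of the noise.

Delaigle, Hall and Meister \cite{DHM08} gave a positive answer for symmetric errors whose characteristic function has no zeros and decays at a prescribed rate, provided the signal is smooth enough. Estimators based on Kotlarski's identity \cite{Kot67} dispense with symmetry \cite{LV98,CK15,KO22,CZ25}, but their rates rely on nonvanishing characteristic functions. Oscillating characteristic functions are considered with replicated data in \cite{MN10}. Under weaker restrictions on the zeros, there are results on identifiability and consistency \cite{Neu07,EW12,GG21} and on valid confidence bands \cite{KSU21}.

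Our starting point is the work of Capitao-Miniconi, Gassiat and Leh\'ericy \cite{CGL24}, which builds on \cite{GLL22}. For light-tailed signals, they remove every assumption on the zeros and obtain the rate $(\log\log n/\log n)^{2\beta/\rho}$, where $\beta$ is the smoothness and $\rho$ a tail parameter. Their estimator uses only low frequencies, and this rate does not improve when the noise is favourable. They ask whether one can adapt to the noise, allow heavier tails, and compute an estimator efficiently.

We address these questions for identically distributed errors, by comparing the problem with known-noise deconvolution separately for each noise law. The results are the following.
\begin{itemize}
\item Theorem~\ref{thm:main} is the main result. For every noise law, the risk with $n$ units and $2p$ measurements is bounded by the known-noise minimax risk with $n^c$ units and $p$ measurements. For $p=1$, the noise only needs to be centered with finite variance. The signal may have light or heavy tails.
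\item For light tails, the estimator runs in polynomial time and uses no information on the noise, the tails or the smoothness. It always attains the rate of \cite{CGL24}. Its rate is polynomial for uniform errors, for finitely supported errors, and for some errors whose characteristic function vanishes on $99\%$ of the line (Corollary~\ref{cor:rates}).
\item Theorem~\ref{thm:lower} shows that the number $2p$ cannot be lowered. It also shows that exactly exponential tails are a true exception.
\item The method comes from an identifiability theorem in which a completeness condition replaces the assumptions on tails and zeros (Theorem~\ref{thm:id}).
\end{itemize}
Section~\ref{sec:discussion} states the limits of these results. All proofs are in Section~\ref{sec:proofs}.

\section{Setting and identifiability theorem}

The signals $X_j\in\R^d$ have law $\mu$, the errors $\varepsilon_{i,j}$ have law $Q$, and all these variables are independent. We write $e_u(x)=e^{iu\cdot x}$, and $\Phi_g(u)=\int e_u\,g$ for the Fourier transform of a function or measure $g$. We abbreviate $\Phi_\mu$ to $\Phi$.

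Split the measurements of a unit into two blocks $Y^{(1)},Y^{(2)}\in\R^D$, where $D=dp$. For $s=(s_1,\dots,s_p)\in\R^D$, put
\[
\bar s=s_1+\dots+s_p,\qquad q(s)=\prod_{i=1}^p\Phi_Q(s_i).
\]
A vector $h\in\R^d$ is identified with $(h,0,\dots,0)\in\R^D$ when needed. In the main case $p=1$, we simply have $\bar s=s$ and $q=\Phi_Q$. The characteristic function of $(Y^{(1)},Y^{(2)})$ is
\begin{equation}\label{eq:M}
M(s,t)=\Phi(\bar s+\bar t)\,q(s)\,q(t).
\end{equation}
Let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$. Let $\|\cdot\|_+$ and $\langle\cdot,\cdot\rangle_+$ be the norm and inner product of $L^2_+=L^2((1+|x|^2)\mu)$.

\begin{theorem}\label{thm:id}
Let $\mu,\mu',Q,Q'$ have finite second moments, with $Q$ and $Q'$ centered. Assume that the functions $e_{\bar s}$ with $q(s)\ne0$ span a dense subspace of $L^2_+$. If $(\mu,Q)$ and $(\mu',Q')$ give the same law to the observations, then $\mu=\mu'$ and $Q=Q'$.
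\end{theorem}

The proof is in Section~\ref{sec:proofid}. The density condition holds in each of the following cases: the zero set of $\Phi_Q$ has empty interior; $|X|$ has an exponential moment; $d=1$ and $X$ is bounded from below. Indeed, in each case $u\mapsto\langle e_u,g\rangle_+$ vanishes identically once it vanishes at the points $\bar s$ with $q(s)\neq0$, by continuity or by analyticity. No such condition is placed on the competitor $(\mu',Q')$.

The proof constructs an isometry that commutes with multiplication by $x$. This is close in spirit to the diagonalization argument of Hu and Schennach \cite{HS08}, which needs three measurements. The weight $1+|x|^2$ is the one in M.~Riesz's criterion for the moment problem.

For rates of convergence we use two assumptions.
\begin{itemize}
\item[\textbf{(H1)}] $Q$ is centered and $\int|x|^2dQ\le E$. If $p\ge2$, we also assume $\|Q(\cdot-h)-Q\|_{\TV}\le E|h|^\gamma$ for all $h$, with a fixed $\gamma\in(0,1]$.
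\item[\textbf{(H2)}] $\mu$ has a density $f$ such that, for a fixed $\beta>0$,
\[
\int Wf\le a,\qquad \|f\|_{H^\beta}^2:=\int|\Phi_f(u)|^2(1+|u|^2)^\beta\,du\le c_\beta .
\]
\end{itemize}
Here $\|\cdot\|_{\TV}$ is the mass of the variation measure. We denote the two classes by $\Qcal$ and $\Psi$, and assume that some density $f_*$ satisfies both inequalities of (H2) strictly. The weight $W$ is of one of three kinds.
\begin{itemize}
\item \emph{Light tails:} $W(x)=\exp(|x|^\kappa)$ with $1<\kappa<\infty$, and we set $\rho=\kappa/(\kappa-1)$. We include $\kappa=\infty$, $\rho=1$, for which $W$ is $1$ on the unit ball and $+\infty$ outside. Up to a change of scale, these are the tails of \cite{CGL24}.
\item \emph{Heavy tails:} $W(x)=\exp(|x|^\kappa)$ with $0<\kappa<1$, or $W(x)=(1+|x|)^k$ with $k\ge2$.
\item \emph{Exponential tails:} $W(x)=\exp(|x|)$.
\end{itemize}
The letters $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $(d,p,E,\gamma,W,a,\beta,c_\beta)$, as does the meaning of ``$n$ large''.

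\section{Estimation procedure}\label{sec:procedure}

Let $\widehat M$ be the empirical version of $M$, and let $\delta=n^{-1/3}$. Whenever the denominator is nonzero, \eqref{eq:M} gives
\begin{equation}\label{eq:Gamma}
\Gamma_h(s):=\frac{M(s,-s)\,M(h,0)}{M(s+h,-s)}=\frac{q(s)\,q(h)}{q(s+h)} .
\end{equation}
Thus, replacing the statistic $e^{is\cdot Y^{(1)}}$ by $\Gamma_h(s)e^{i(s+h)\cdot Y^{(1)}}$ multiplies its conditional mean given $X$ by $q(h)e_h(X)$, and $q(h)=1+O(|h|^2)$. We can therefore multiply by $e_h(X)$ without knowing $Q$. We go from $1$ to $e_u(X)$ in many small steps. After each step, we re-expand the result on the frequencies where $q$ is not too small. The second block of measurements reveals the $L^2(\mu)$ error of this re-expansion.

Precisely, let $N=\lceil n^{1/(6D+45)}\rceil$, $J=N^4$, and
\begin{gather*}
\Gcal=\{s\in N^{-1}\Z^D:|s|\le N\},\qquad \Ucal=\{u\in N^{-1}\Z^d:|u|\le N\},\\
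\widehat S=\{s\in\Gcal:|\widehat M(s,-s)|\ge N^{-2}\}.
\end{gather*}
Fix $u\in\Ucal$, put $h=u/J$, and define $\widehat\Gamma_h$ by the first expression in \eqref{eq:Gamma}, with $\widehat M$ in place of $M$. For $b\in\Cbb^{\widehat S}$ and for a function $P$ on $\R^D$, let
\begin{gather*}
P_b(y)=\sum_{s}b(s)e^{is\cdot y},\qquad P_b^h(y)=\sum_{s}b(s)\widehat\Gamma_h(s)e^{i(s+h)\cdot y},\\
[P]_n=\Re\,\frac1n\sum_{l=1}^nP(Y_l^{(1)})\overline{P(Y_l^{(2)})}.
\end{gather*}
Let $b_0$ be the indicator of $s=0$. Minimize over $b_1,\dots,b_J\in\Cbb^{\widehat S}$ the quadratic criterion
\begin{equation}\label{eq:L}
L=\sum_{j=0}^{J-1}\big[P_{b_{j+1}}-P^h_{b_j}\big]_n+N^{-12}\sum_{j=0}^J|b_j|^2,
\end{equation}
where $|b_j|$ is the Euclidean norm. The minimizer provides an estimate and an error bar:
\[
\widehat\Phi(u)=\sum_sb_J(s)\widehat M(s,0),\qquad \Delta(u)=3\sqrt{J\min L}+N^{-1/2}.
\]
On the cell $I_u=u+[-\frac1{2N},\frac1{2N})^d$, set $\widetilde\Phi=\widehat\Phi(u)$ if these quantities are well defined and $2\Delta(u)<|\widehat\Phi(u)|\le2$. Set $\widetilde\Phi=0$ everywhere else. For light tails, our estimator $\widehat f_n$ is the real part of the inverse Fourier transform of $\widetilde\Phi$. It depends only on the data. Computing it amounts to solving $O(n^{1/3})$ linear systems, each with $O(n^{1/3})$ unknowns.

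For heavy tails we use a minimum distance estimator. Choose a pair $(\widehat f_n,\widehat Q)\in\Psi\times\Qcal$ whose joint characteristic function is within $2\delta$ of $\widehat M$ on the grid $n^{-1}\Z^{2D}\cap[-n,n]^{2D}$. To make the choice measurable, take the first such pair in a fixed sequence whose values on the grid are dense among all attainable values. If there is none, take $\widehat f_n=f_*$.

\section{Rates of convergence}

We begin with a bound that holds for each individual pair $(\mu,Q)$. Let $S=\{s\in\Gcal:|q(s)|\ge2/N\}$ and $\Kcal b=\sum_sb(s)q(s)e_{\bar s}$. Define
\[
\Ncal(g)=\min_{b\in\Cbb^S}\big(\|g-\Kcal b\|_+^2+N^{-4}|b|^2\big)^{1/2},\qquad
\alpha(T)=\sup_{|v|\le T,\ |w|=1}\Ncal\big(x\mapsto(w\cdot x)e_v(x)\big).
\]
Then $\Ncal$ is a seminorm bounded by $\|\cdot\|_+$, and $\alpha$ quantifies the density condition of Theorem~\ref{thm:id}.

\begin{proposition}\label{prop:char}
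Let $Q$ be centered with $\int|x|^2dQ\le E$, and let $\int|x|^4d\mu\le a_4$. There are $C$ and $n_0$, depending only on $(d,p,E,a_4)$, such that for $n\ge n_0$, with probability at least $1-1/n$, for all $u\in\Ucal$ and $v\in I_u$,
\[
|\widehat\Phi(u)-\Phi(v)|\le\Delta(u)\le C(1+|u|)^2\alpha(|u|)+2N^{-1/2}.
\]
\end{proposition}

The proof is in Section~\ref{sec:proofchar}.

\subsection{Upper bound}

Our benchmark is the known-noise minimax risk
\[
R_m(Q)=\inf_{\check f}\sup_{f\in\Psi}\E\|\check f-f\|_2^2 .
\]
Here $\check f$ may depend on $Q$, and it is based on $m$ units with $p$ measurements each. For $p=1$, this is the minimax risk of classical deconvolution. We also use a modulus of continuity in the sense of Donoho and Liu \cite{DL91}. For $0<\eta\le1$, let
\begin{gather*}
V_Q(\eta)=\{\bar s:\ |s|\le1/\eta,\ |q(s)|\ge\eta\},\\
\omega_Q(\eta)=\sup\big\{\|f-f'\|_2^2:\ f,f'\in\Psi,\ |\Phi_f-\Phi_{f'}|\le\eta\text{ on }V_Q(\eta)\big\}.
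\end{gather*}
The set $V_Q(\eta)$ is symmetric and contains $0$. The function $\omega_Q$ is nondecreasing.

\begin{theorem}\label{thm:main}
Assume that the tails are light or heavy. There are constants $c_1,c_2,C,n_0>0$ such that, for all $n\ge n_0$ and every $Q\in\Qcal$,
\[
\sup_{f\in\Psi}\E_{f,Q}\|\widehat f_n-f\|_2^2\ \le\ C\,\omega_Q(n^{-c_1})\ \le\ 16\,C\,R_{\lceil n^{c_2}\rceil}(Q).
\]
\end{theorem}

The proof is in Section~\ref{sec:proofmain}. The constants do not depend on $Q$, and the right-hand side involves the actual noise law, not the worst law of a class. Some polynomial loss is to be expected. It is stated in \cite[Section~3.3]{DHM08} that, for ordinary smooth errors that are smoother than the signal, the best pointwise rate is slower by a power of $n$ than with known errors.

\subsection{Adaptivity to the noise}

Theorem~\ref{thm:main} turns any known-noise rate on $\Psi$ into an unknown-noise rate. For some explicit cases, we say that $|\Phi_Q|\ge\ell$ \emph{on a thick set} if, for some $r,r'>0$, every ball $B(u,r)$ contains a set of measure at least $r'$ on which $|\Phi_Q|\ge\ell(|u|)$.

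\begin{corollary}\label{cor:rates}
Let $p=1$ and $Q\in\Qcal$, and assume that the tails are light. The maximal risk of $\widehat f_n$ over $\Psi$ is
\begin{enumerate}
\item[(i)] $O(R_n(Q))$, if $R_{m^2}(Q)\ge cR_m(Q)$ for all $m$;
\item[(ii)] $O\big((\log\log n/\log n)^{2\beta/\rho}\big)$, uniformly over $Q\in\Qcal$;
\item[(iii)] $O((\log n)^{-2\beta/\lambda})$, if $|\Phi_Q|\ge c\exp(-C|u|^\lambda)$ on a thick set;
\item[(iv)] $O(n^{-c})$, if $|\Phi_Q|\ge c(1+|u|)^{-C}$ on a thick set.
\end{enumerate}
In (i), (iii) and (iv), the constants may depend on $Q$.
\end{corollary}

The proof is in Section~\ref{sec:proofcor}. Part (i) covers all rates of the form $(\log n)^{-\lambda}(\log\log n)^{\lambda'}$, for which ignorance of the noise costs only a constant factor. Part (iv) covers uniform errors on a cube or a ball, and errors with finite support. It also covers the laws \eqref{eq:noise} below with $T=3$ and $b=1/200$, whose characteristic functions vanish on $99\%$ of the line.

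\subsection{Lower bound}

Neither the number of measurements nor the restriction on the tails can be relaxed in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Let $d=1$ and let $E$ be large enough. In each of the following cases there are, for all large $n$, two pairs $(f_n^\pm,Q_n^\pm)\in\Psi\times\Qcal$ with the stated properties.
\begin{enumerate}
\item[(a)] Let $p\ge2$ and $\kappa=\infty$. Then $R_m(Q_n^\pm)\le Cm^{-c}$ for all $m$. Yet every estimator based on $n$ units with $2p-1$ measurements has risk at least $c(\log n)^{-2\beta}$ at one of the two pairs.
\item[(b)] Let $p=1$, let the tails be exponential, and let $a$ and $c_\beta$ be large enough. Then, for each fixed $c_2>0$ and all large $n$,
\[
R_{\lceil n^{c_2}\rceil}(Q_n^\pm)\le\exp\big(-(\log n)^{2/5}\big).
\]
Yet every estimator based on $n$ units with two measurements has risk at least $c(\log\log n)^{-2\beta}$ at one of the two pairs.
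\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:prooflower}. In (a), one more measurement restores a polynomial rate, by Theorem~\ref{thm:main}.

\section{Discussion and perspectives}\label{sec:discussion}

Doubling the number of measurements replaces knowledge of the noise, up to a power of the sample size, whatever the characteristic function of the noise looks like. Three questions are not settled here.
\begin{itemize}
\item What is the best exponent $c_2$? Ours is small, and the constants of Section~\ref{sec:procedure} are chosen for the proof, not for practice. When characteristic functions have no zeros and decay polynomially, our bound does not improve the explicit exponents of \cite{DHM08,CK15}.
\item What happens when the errors have different laws, as allowed in \cite{CGL24}? Our argument uses that $M(s,-t)$ is a Gram matrix, which requires the two blocks to have the same law.
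\item What is the exact cost of unknown noise for exponential tails? Theorem~\ref{thm:lower}(b) only shows that it exceeds every power of the sample size.
\end{itemize}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:id}}\label{sec:proofid}

Primes refer to $(\mu',Q')$. By \eqref{eq:M}, the family $(q(s)e_{\bar s})_s$ in $L^2(\mu)$ and the family $(q'(s)e_{\bar s})_s$ in $L^2(\mu')$ have the same Gram matrix $M(s,-t)$. The first family has dense span. Hence there is an isometry $U:L^2(\mu)\to L^2(\mu')$ with
\begin{equation}\label{eq:U}
U(q(s)e_{\bar s})=q'(s)e_{\bar s}\qquad(s\in\R^D).
\end{equation}
In particular $U1=1$ and $|q|=|q'|$.

Let $\partial$ be the derivative in the $l$th coordinate of $s_1$. If $q(s)\ne0$, then
\[
\partial M(s,t)|_{t=-s}=|q(s)|^2\big(i\,\E X^{l}+\partial q(s)/q(s)\big),
\]
where $X^l$ is the $l$th coordinate of $X$. The errors are centered, so $\mu$ and $\mu'$ have the same mean. Thus $\partial q/q=\partial q'/q'$ wherever $q\neq0$. Differentiating \eqref{eq:U} in $L^2$ now gives $U(x_lg)=x_l\,Ug$ for $g=q(s)e_{\bar s}$.

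This identity extends to every $g\in L^2_+$. Indeed, take linear combinations $g_j\to g$ in $L_+^2$. Then $Ug_j\to Ug$ and $x_lUg_j=U(x_lg_j)\to U(x_lg)$ in $L^2(\mu')$, and we pass to an almost surely convergent subsequence.

Fix $u$. The curve $v(t)=Ue_{tu}$ is $C^1$ in $L^2(\mu')$, with $\dot v=i(u\cdot x)v$ and $v(0)=1$. Restricted to any ball, this is a linear equation with a bounded operator, so $v(t)=e_{tu}$. Therefore $Ue_u=e_u$. Taking inner products with $1=U1$ gives $\Phi=\Phi'$. Then \eqref{eq:U} gives $q=q'$. \qed

\subsection{Proof of Proposition \ref{prop:char}}\label{sec:proofchar}

Consider the points $(s+h',-t-h'')$ with $s,t\in\Gcal$, $h',h''\in\{0,u/J\}$ and $u\in\Ucal$. There are polynomially many of them. By Hoeffding's inequality, with probability at least $1-1/n$, we have $|\widehat M-M|\le\delta$ at all of them. We work on this event, and note that $\delta\le CN^{-2D-15}$.

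\emph{Comparison with a population criterion.} Since $M(s,-s)=|q(s)|^2$, we have $S\subset\widehat S$, and $|q|\ge1/(2N)$ on $\widehat S$. Also $|h|\le N^{-3}$, and $q$ and $\Phi$ are Lipschitz. Hence, for $s\in\widehat S$,
\[
|M(s+h,-s)|\ge cN^{-2},\qquad|\Gamma_h(s)|\le2,\qquad|\widehat\Gamma_h(s)-\Gamma_h(s)|\le CN^2\delta .
\]
If $P(y)=\sum_l\lambda_le^{i\xi_l\cdot y}$, then $[P]_n=\Re\sum_{l,l'}\lambda_l\overline{\lambda_{l'}}\,\widehat M(\xi_l,-\xi_{l'})$. Replacing $\widehat M$ and $\widehat\Gamma_h$ by $M$ and $\Gamma_h$ therefore turns \eqref{eq:L} into
\[
L^*=\sum_{j=0}^{J-1}\big\|\Kcal b_{j+1}-q(h)e_h\,\Kcal b_j\big\|_\mu^2+N^{-12}\sum_{j=0}^J|b_j|^2 .
\]
Each coefficient of the quadratic form changes by at most $CN^2\delta$, and $\#\Gcal\le CN^{2D}$. So
\[
|L-L^*|\le CN^{2D+2}\delta\sum_j|b_j|^2\le CN^{-13}\sum_j|b_j|^2 .
\]
For large $n$, we get $L^*/2\le L\le2L^*$ for all $b_0,\dots,b_J$. In particular, the minimizer exists and is unique.

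\emph{Validity of the error bar.} Consider the minimizer. Multiplication by $q(h)e_h$ is a contraction of $L^2(\mu)$, and $\Kcal b_0=1$. By telescoping and the Cauchy--Schwarz inequality,
\[
\|\Kcal b_J-q(h)^Je_u\|_\mu\le\sqrt{JL^*}.
\]
Since $Q$ is centered, $|q(h)-1|\le E|h|^2/2$, and so $|q(h)^J-1|\le CN^{-2}$. Moreover,
\[
\Big|\widehat\Phi(u)-\int\Kcal b_J\,d\mu\Big|\le C\delta N^D|b_J|\le N^{-6}|b_J|\le\sqrt{L^*}.
\]
Finally, $|\Phi(u)-\Phi(v)|\le C/N$ on $I_u$. Adding these bounds gives $|\widehat\Phi(u)-\Phi(v)|\le\Delta(u)$.

\emph{Size of the error bar.} Put $g_j=e_{jh}$ and $\alpha=\alpha(|u|)$. Since
\[
g_{j+1}-g_j=\int_0^1i(h\cdot x)\,e_{(j+t)h}\,dt,
\]
we have $\Ncal(g_{j+1}-g_j)\le|h|\alpha$. Define a trial sequence by taking for $b_{j+1}-b_j$ the minimizer in the definition of $\Ncal(g_{j+1}-g_j)$. With $d_j=\Kcal b_j-g_j$, we have $d_0=0$ and
\[
\|d_{j+1}-d_j\|_+\le|h|\alpha,\qquad\|d_j\|_+\le|u|\alpha,\qquad N^{-2}|b_j|\le N^{-2}+|u|\alpha .
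\]
Furthermore,
\[
\Kcal b_{j+1}-q(h)e_h\,\Kcal b_j=(d_{j+1}-d_j)+(1-q(h)e_h)\,d_j+(1-q(h))\,g_{j+1}.
\]
As $|1-q(h)e_h(x)|\le C|h|(1+|x|)$, the $L^2(\mu)$ norm of this function is at most $C|h|(\alpha+|u|\alpha+|h|)$. Now use $J|h|=|u|$, $J|h|^2\le N^{-2}$ and $J^2N^{-12}=N^{-4}$. For the trial sequence, we obtain
\[
\sqrt{JL^*}\le C(1+|u|)^2\alpha+CN^{-2}.
\]
The bound on $\Delta(u)$ follows from $L\le2L^*$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

\subsubsection*{The known-noise modulus}

\begin{lemma}\label{lem:perturb}
For every $C_1\ge1$ there is a constant $C_2$ with the following property. Let $H$ be a probability density and $g$ a real function with $\int g=0$. Suppose that
\[
\int WH\le C_1,\qquad\|H\|_{H^\beta}\le C_1,\qquad\|g\|_{H^\beta}\le C_1,\qquad|g|\le C_1H,
\]
and that $|\Phi_g|\le C_1\eta$ on $V_Q(\eta)$. Then $\|g\|_2^2\le C_2\,\omega_Q(\eta)$. In particular, $\omega_Q(\eta)\ge c\eta^2$.
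\end{lemma}

\begin{proof}
For a small $\tau\in(0,1/2]$ depending on $C_1$, the two densities $(1-\tau)f_*+\tau(H\pm g/C_1)$ belong to $\Psi$. Their difference is $2\tau g/C_1$, so they are admissible in the definition of $\omega_Q(\eta)$. For the last claim, take $g=\eta g_0$, where $g_0\ne0$ is a fixed smooth function with integral zero, supported in $B(0,1/2)$.
\end{proof}

We use Le Cam's two-point bound in the following form. If the laws of one unit under two models differ by at most $1/m$ in $\|\cdot\|_{\TV}$, and the signal densities are $f$ and $f'$, then every estimator based on $m$ units has risk at least $\|f-f'\|_2^2/16$ in one of the models.

\begin{lemma}\label{lem:known}
There is $c>0$ such that $R_m(Q)\ge\omega_Q(\eta)/16$ for all $Q\in\Qcal$ and $m\le c\eta^{-c}$.
\end{lemma}

\begin{proof}
Let $f,f'$ be admissible in the definition of $\omega_Q(\eta)$, and let $g=f-f'$. Let $\pi$ be the difference of the two laws of $Y^{(1)}$. Then $\Phi_\pi(s)=\Phi_g(\bar s)q(s)$. This is at most $2\eta$ in modulus when $|s|\le1/\eta$. Hence $|\Phi_\pi(s)|\le2\eta(1+|s|)$ for all $s$. Also $\int|y|\,d|\pi|\le C$.

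There is $\gamma'>0$ such that $\|\pi(\cdot-y)-\pi\|_{\TV}\le C|y|^{\gamma'}$. For $p\ge2$, this follows from (H1). For $p=1$, it follows by optimizing over $r\ge2$ in
\[
\|g(\cdot-y)-g\|_1\le Cr^{d/2}|y|^{\min(\beta,1)}+C/r\qquad(|y|\le1).
\]
Convolve $\pi$ with a centered Gaussian law of covariance $\sigma^2I$, where $\sigma\le1$. This changes $\pi$ by at most $C\sigma^{\gamma'}$ in norm. The result has a density bounded by $C\eta\sigma^{-D-1}$, and its variation outside $B(0,1/\sigma)$ is at most $C\sigma$. Thus
\[
\|\pi\|_{\TV}\le C\big(\sigma^{\gamma'}+\eta\sigma^{-2D-1}+\sigma\big).
\]
Take $\sigma=\eta^{1/(2D+2)}$ and apply the two-point bound.
\end{proof}

Lemma~\ref{lem:known} gives the second inequality of the theorem. It remains to prove the first.

\subsubsection*{Light tails}

If $\alpha$ is not small, duality produces an entire function that is small on $V_Q$ but not everywhere. It grows too fast to be the transform of a difference of elements of $\Psi$. We would like to take a small power of it, and the next lemma provides an entire substitute for that power. It is a standard consequence of the $L^2$ theory of $\bar\partial$.

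\begin{lemma}\label{lem:OT}
Let $\varphi$ be plurisubharmonic on $\Cbb^d$, with $\varphi(z_0)>-\infty$. There is an entire function $F$ with $F(z_0)=e^{\varphi(z_0)}$ such that, for all $z\in\Cbb^d$ and $0<r\le1$,
\[
|F(z)|\le C_d\,r^{-d}(1+|z-z_0|)^{d+2}\exp\Big(\sup_{|z'-z|\le r}\varphi(z')\Big).
\]
\end{lemma}

\begin{proof}
We may take $z_0=0$. By the Ohsawa--Takegoshi theorem \cite{OT87}, there is a holomorphic function $F_0$ on the unit ball with $F_0(0)=e^{\varphi(0)}$ and $\int_{|z|<1}|F_0|^2e^{-2\varphi}\le C_d$.

H\"ormander's theorem \cite[Theorem~4.4.2]{Hor90} states that, for a plurisubharmonic $\varphi_1$ and a $\bar\partial$-closed $(0,1)$-form $\xi$, the equation $\bar\partial w=\xi$ has a solution with
\[
\int|w|^2e^{-\varphi_1}(1+|z|^2)^{-2}\le\int|\xi|^2e^{-\varphi_1},
\]
provided the right-hand side is finite. Apply it to $\varphi_1=2\varphi+2d\log|z|$ and $\xi=F_0\bar\partial\chi$. Here $\chi$ is a smooth cutoff, supported in the unit ball and equal to $1$ for $|z|\le1/2$.

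Then $w$ is holomorphic near $0$, and $w(0)=0$ because $e^{-\varphi_1}$ is not integrable there. So $F=\chi F_0-w$ is entire, $F(0)=e^{\varphi(0)}$, and $\int|F|^2e^{-2\varphi}(1+|z|^2)^{-d-2}\le C_d$. The mean value inequality for $|F|^2$ on $B(z,r)$ gives the bound.
\end{proof}

We shall also use the two-constants theorem in this form: if a holomorphic function is bounded by $1$ on the disc $|z|<2r$ and by $\epsilon\le1$ on $[-r,r]$, then it is bounded by $\epsilon^{c}$ for $|z|\le r$, with an absolute constant $c>0$.

\begin{lemma}\label{lem:key}
Assume that the tails are light. For all $A,K\ge1$ there are $B\ge1$, $c_0\in(0,1]$ and $\eta_0>0$ with the following property. Let $Q\in\Qcal$, $\eta\le\eta_0$ and $T\ge1$ satisfy $\omega_Q(\eta)\le c_0T^{-2\beta}$. Let $G$ be entire, with
\[
|G(z)|\le\exp(A|\Im z|^\rho)\ \text{ on }\Cbb^d,\qquad|G|\le\eta^B\ \text{ on }V_Q(\eta/2).
\]
Then $|G(u)|\le T^{-K}$ for all real $u$ with $|u|\le T$.
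\end{lemma}

\begin{proof}
Suppose that $|G(u_0)|>T^{-K}$ for some real $u_0$ with $|u_0|\le T$. Let $\theta\in(0,\beta/(2K)]$ be a small constant. Let $F$ be given by Lemma~\ref{lem:OT} for $\varphi=\theta\log|G|$ and $z_0=u_0$. Put $F_1(z)=F(z)\Phi_\psi(z-u_0)$, where $\psi$ is a smooth density supported in $B(0,\theta)$. For every $l$,
\begin{equation}\label{eq:F1}
|F_1(z)|\le C_l(1+|z-u_0|)^{-l}\exp\big(\theta A(1+|\Im z|)^\rho+\theta|\Im z|\big).
\end{equation}
The constants below do not depend on $B$ or $c_0$.

\emph{Tails.} We have $F_1=\Phi_g$ for a complex function $g$. Shifting the contour in the inversion formula gives
\[
|g(x)|\le C\inf_{t\ge0}\exp\big(\theta A(1+t)^\rho+\theta t-t|x|\big).
\]
Fix $\theta$ so small that the right-hand side is at most $C\exp(-2|x|^\kappa)$ if $\kappa<\infty$, and at most $C\,\mathbf 1_{|x|\le1/2}$ if $\kappa=\infty$. In both cases $|g|\le CH$, for a fixed Schwartz density $H$ with $\int WH<\infty$.

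\emph{Smallness on $V_Q(\eta)$.} Let $u\in V_Q(\eta)$. Since $q$ is Lipschitz, the cube $u+[-r,r]^d$ lies in $V_Q(\eta/2)$ for $r=c\eta$. Apply the two-constants theorem to each variable in turn. This gives $|G|\le C\eta^{cB}$ on the complex polydisc with center $u$ and radius $r$. By Lemma~\ref{lem:OT} and the decay of $\Phi_\psi$,
\[
|F_1(u)|\le C\eta^{c\theta B-d}\le\eta^3,
\]
once $B$ is large and $\eta_0$ is small.

\emph{Norms.} By H\"older's inequality,
\[
T^{-\theta K}\le|F_1(u_0)|\le\|g\|_1\le\|g\|_2^{1/2}\Big(\int|g|^{2/3}\Big)^{3/4}\le C\|g\|_2^{1/2}.
\]
Hence $\|g\|_2\ge cT^{-\beta}$. By \eqref{eq:F1}, the frequencies $|u|>2T$ contribute at most $C$ to $\|g\|_{H^\beta}^2$. Therefore
\[
\|g\|_{H^\beta}\le CT^\beta\|g\|_2+C\le CT^\beta\|g\|_2 .
\]

\emph{Conclusion.} Let $g_1$ be whichever of $\Re g$ and $\Im g$ has the larger $L^2$ norm, and let $g_2=g_1-H\int g_1$. As $V_Q(\eta)$ is symmetric and contains $0$, we have $|\int g_1|\le\eta^3$, and $|\Phi_{g_2}|\le2\eta^3$ on $V_Q(\eta)$. Since $c\eta^2\le\omega_Q(\eta)\le T^{-2\beta}$, we have $\eta\le C\|g\|_2$. So $\|g_2\|_2\ge\|g\|_2/2$ when $\eta_0$ is small.

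The factor $T^{-\beta}/\|g\|_2$ is bounded. Thus Lemma~\ref{lem:perturb} applies to $T^{-\beta}g_2/\|g\|_2$, and it gives
\[
\tfrac14T^{-2\beta}\le C_2\,\omega_Q(\eta)\le C_2\,c_0\,T^{-2\beta}.
\]
This is a contradiction if $c_0<1/(4C_2)$.
\end{proof}

We now prove the theorem for light tails. By Young's inequality, there are $A,C_3\ge1$ such that $\|e_z\|_+\le C_3\exp(A|\Im z|^\rho)$ for all $f\in\Psi$ and $z\in\Cbb^d$. Take $K=d+2\beta+4$, and let $B$ and $c_0$ be given by Lemma~\ref{lem:key}. Define
\begin{equation}\label{eq:T}
T=\big(c_0/\omega_Q(\eta)\big)^{1/(2\beta)},
\end{equation}
with $\eta=N^{-1/(B+1)}$. By Lemma~\ref{lem:perturb}, $T\le C\eta^{-1/\beta}$. After increasing $B$, we may assume that $T^{d+2\beta}\le N$ for large $n$. We claim that
\begin{equation}\label{eq:alpha}
\alpha(T/2)\le CT^{-K/2}\qquad\text{if }T\ge2 .
\end{equation}

Let $g=(w\cdot x)e_v$, with $|w|=1$, $|v|\le T/2$ and $\Ncal(g)>0$. Let $b$ attain the minimum in $\Ncal(g)$, and let $Z=g-\Kcal b$. The normal equations read
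\[
\langle Z,q(s)e_{\bar s}\rangle_+=N^{-4}b(s)\qquad(s\in S).
\]
They imply $\langle g,Z\rangle_+=\|Z\|_+^2+N^{-4}|b|^2=\Ncal(g)^2$. Consider the entire function
\[
G(z)=\frac{\langle e_z,Z\rangle_+}{C_3\,\Ncal(g)} .
\]
It satisfies $|G(z)|\le\exp(A|\Im z|^\rho)$. By Cauchy's estimates, its first and second derivatives are bounded by $C$ on $\R^d$. For $s\in S$, the normal equations give $|G(\bar s)|\le N^{-2}/|q(s)|\le1/N$.

For large $n$, every $s$ with $|s|\le2/\eta$ and $|q(s)|\ge\eta/2$ is within $C/N$ of a point of $S$. So $|G|\le C/N\le\eta^B$ on $V_Q(\eta/2)$. Lemma~\ref{lem:key} yields $|G|\le T^{-K}$ on $B(0,T)$. Taylor's formula with step $T^{-K/2}$ then gives $|w\cdot\nabla G(v)|\le CT^{-K/2}$. Since $w\cdot\nabla G(v)=i\,\Ncal(g)/C_3$, this proves \eqref{eq:alpha}.

Consider now the event of Proposition~\ref{prop:char}, and let $v\in I_u$. If $|\widehat\Phi(u)|>2\Delta(u)$, then $|\Phi(v)|>\Delta(u)$ and $|\widehat\Phi(u)|<2$. Otherwise $|\Phi(v)|\le3\Delta(u)$. In both cases,
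\[
|\widetilde\Phi(v)-\Phi(v)|\le\min\big(|\Phi(v)|,3\Delta(u)\big).
\]
Outside the cells, the error is $|\Phi(v)|$. If $T<2$, the loss is therefore at most $\|f\|_2^2\le C\omega_Q(\eta)$. If $T\ge2$, split the frequencies at $|v|=T/4$. Proposition~\ref{prop:char} and \eqref{eq:alpha} give
\[
\|\widehat f_n-f\|_2^2\le CT^d\big(T^{4-K}+N^{-1}\big)+CT^{-2\beta}\le CT^{-2\beta}\le C\omega_Q(\eta).
\]
Off the event, the loss is at most $CN^d$, which contributes $CN^d/n\le C\eta^2\le C\omega_Q(\eta)$ to the risk. Since $\eta\le n^{-c_1}$ for some $c_1>0$, the light-tailed case is proved.

\subsubsection*{Heavy tails}

With heavy tails, wide gaps in $V_Q$ already defeat known-noise deconvolution. It is thus enough to cross narrow gaps, which we do by a quantitative form of the stepwise arguments used for identification in \cite{Neu07,EW12}.

Let $M',\Phi',q'$ correspond to the pair $(\widehat f_n,\widehat Q)$. By Hoeffding's inequality and Lipschitz continuity, with probability at least $1-1/n$, this pair exists and
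\begin{equation}\label{eq:close}
|M-M'|\le4\delta\quad\text{on }[-n,n]^{2D}.
\end{equation}
Let $\eta=n^{-c_1}$ and define $T$ by \eqref{eq:T}, where $c_0$ and $c_1$ are small constants. The loss is always bounded, and $1/n\le C\omega_Q(\eta)$. We may therefore assume \eqref{eq:close} and $T\ge1$. Put $\vartheta=q'/q$ where $q\neq0$. Choose a constant $\nu\in(0,1]$ such that $|\Phi|,|\Phi'|,|q|,|q'|\ge1/2$ at every $h\in\R^d$ with $|h|\le\nu$.

Let $H$ be a smooth positive density proportional to $\exp(-|x|^{\kappa'})$ for $|x|\ge1$. Here $\kappa<\kappa'<1$, or $\kappa'=1/2$ if $W$ is polynomial. Then $\int WH<\infty$. Choose a real function $\psi$ with $|\psi|\le CH$, whose transform takes values in $[0,1]$, is supported in $B(0,\nu/3)$, and equals $1$ on $B(0,\nu/6)$. The inverse transform of an even cutoff function in a Gevrey class of order less than $1/\kappa'$ has these properties.

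\emph{Step 1: low frequencies.} Let $|u|\le\nu$, $l=\lceil\delta^{-1/2}\rceil$ and $h=u/l$. Comparing \eqref{eq:Gamma} in the two models gives
\[
\vartheta((j+1)h)=\vartheta(jh)\,\vartheta(h)\,(1+O(\delta))\qquad(0\le j<l).
\]
Both noise laws are centered, so $\vartheta(h)=1+O(l^{-2})$. Hence $\vartheta(u)=1+O(\delta^{1/2})$. By \eqref{eq:close} at $(u,0)$, we get $|\Phi-\Phi'|\le C\delta^{1/2}$ on $B(0,\nu)$.

\emph{Step 2: no wide gap.} Every closed ball of radius $\nu/3$ whose center $u_0$ satisfies $|u_0|\le T$ meets $V_Q(\eta)$. Otherwise $|u_0|>\nu/3$, and the function $g(x)=T^{-\beta}\cos(u_0\cdot x)\psi(x)$ has $\Phi_g=0$ on $V_Q(\eta)$. It also satisfies $\|g\|_{H^\beta}\le C$ and $\|g\|_2^2=T^{-2\beta}\|\psi\|_2^2/2$. For small $c_0$, this contradicts Lemma~\ref{lem:perturb}.

\emph{Step 3: propagation.} Call $s$ good if $|s|\le1/\eta$ and $|q(s)|\ge\eta$. Let $s$ and $t$ be good, with $|\bar s-\bar t|\le\nu$. Step~1 and \eqref{eq:close} at $(s,-t)$ give
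\[
\vartheta(s)\overline{\vartheta(t)}=1+O(\delta^{1/2}\eta^{-2}).
\]
The same holds with $s$ replaced by $t$, so $|\vartheta(s)-\vartheta(t)|\le C\delta^{1/2}\eta^{-2}$.

Now let $s$ be good, with $|\bar s|\le T$. Apply Step~2 at points spaced by at most $\nu/3$ along the segment from $0$ to $\bar s$. This links $0$ to $s$ by at most $CT$ such pairs. Hence $|\vartheta(s)-1|\le CT\delta^{1/2}\eta^{-2}$. By \eqref{eq:close} at $(s,0)$,
\[
|\Phi(\bar s)-\Phi'(\bar s)|\le4\delta/\eta+CT\delta^{1/2}\eta^{-2}\le\eta .
\]
The last inequality holds for small $c_1$ and large $n$, because $T\le C\eta^{-1/\beta}$.

\emph{Step 4: conclusion.} Write $\psi_T=T^d\psi(T\,\cdot)$ and $H_T=T^dH(T\,\cdot)$, and let $g=(f-\widehat f_n)*\psi_T$. By Step~3, $|\Phi_g|\le\eta$ on $V_Q(\eta)$. Also $\int g=0$ and $\|g\|_{H^\beta}\le C$. Moreover $|g|\le C\widetilde H$ for the density $\widetilde H=\frac12(f+\widehat f_n)*H_T$. This density has $\|\widetilde H\|_{H^\beta}\le C$, and $\int W\widetilde H\le C$ because $W(x+y)\le W(x)W(y)$. Lemma~\ref{lem:perturb} gives $\|g\|_2^2\le C\omega_Q(\eta)$.

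Finally, the transform of $f-\widehat f_n-g$ vanishes on $B(0,\nu T/6)$, so
\[
\|f-\widehat f_n-g\|_2^2\le CT^{-2\beta}\le C\omega_Q(\eta).
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:rates}}\label{sec:proofcor}

For (i), iterate the assumption a fixed number of times, and use that $R_m(Q)$ is nonincreasing in $m$.

For the other parts, let $\eta=n^{-c_1}$, and let $G=\Phi_f-\Phi_{f'}$ for a pair admissible in $\omega_Q(\eta)$. Then $|G(z)|\le C\exp(C|\Im z|^\rho)$ and, for every $T\ge1$,
\begin{equation}\label{eq:split}
\|f-f'\|_2^2\le CT^d\sup_{|u|\le T}|G(u)|^2+CT^{-2\beta}.
\end{equation}

For (ii), note that $V_Q(\eta)$ contains a fixed ball around $0$. Restrict $G$ to the complex line spanned by a real unit vector. The two-constants theorem gives $|G|\le C\eta^c$ on a fixed disc. Hadamard's three circles theorem, with outer radius $2T$, then gives for large $T$
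\[
\log|G(u)|\le-c\,\frac{\log(1/\eta)}{\log T}+CT^\rho\qquad(|u|\le T).
\]
This is at most $-T^\rho$ for $T=c(\log n/\log\log n)^{1/\rho}$ with $c$ small. We conclude by \eqref{eq:split}.

For (iii) and (iv), we use propagation of smallness from measurable sets \cite[Theorem~4]{AEWZ14}. By that theorem and Cauchy's estimates, a function that is holomorphic and bounded by $1$ on the complex ball $B(u,3r)$, and bounded by $\eta$ on a subset of measure $r'$ of the real ball $B(u,r)$, is bounded by $C\eta^c$ on that real ball. Here $c$ and $C$ depend on $d,r,r'$. Thus $|G|\le C\eta^c$ on $B(0,T)$ whenever $\ell(T)\ge\eta$ and $T+r\le1/\eta$. Apply \eqref{eq:split} with $T=c(\log n)^{1/\lambda}$ in case (iii), and with $T$ a small power of $n$ in case (iv). \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:prooflower}

Both parts use a periodic modulation of the signal, whose phase is compensated by a periodic modulation of the noise.

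\emph{The noise.} Fix $b\in(0,1/2)$ and let $T\ge3$. Let $\psi$ be an even Schwartz density whose transform is positive on $(-b,b)$ and zero elsewhere. Let $k_T$ be the density with transform $\Phi_\psi(s/T)/(1+s^2)$. Put $\lambda_0=1$ and $\lambda_j=1/(T|j|^3)$ for $j\ne0$. The function $\Pi(x)=\sum_j\lambda_je^{ijx}$ takes values in $(0,2)$. Let $Q^\theta$ have density $k_T(x)\Pi(Tx+\theta)$. Then
\begin{equation}\label{eq:noise}
\Phi_{Q^\theta}(s)=\sum_{j\in\Z}\lambda_je^{ij\theta}\,\Phi_{k_T}(s+jT).
\end{equation}
The terms have disjoint supports, and the sum equals $\Phi_{k_T}$ near $0$. So $Q^\theta$ is a centered probability law with bounded variance. The derivative of its density has $L^1$ norm at most $2\|k_T'\|_1+T\|\Pi'\|_\infty\le C$. Hence $Q^\theta\in\Qcal$ for large $E$, uniformly in $T$.

\emph{The signal.} Let $p'$ be the number of measurements. Assume $p'b<1$, and put $L=(1-p'b)T$. Suppose that $f_0\in\Psi$ is even and satisfies the Sobolev constraint with a fixed margin. Suppose also that
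\begin{equation}\label{eq:approx}
\|f_0-\tilde f_0\|_1\le n^{-2}\quad\text{for some $\tilde f_0$ whose transform is supported in }[-L,L].
\end{equation}
For $\theta=\pm\pi/2$ and $\epsilon=cT^{-\beta}$ with $c$ small, the function
\[
f^\theta(x)=f_0(x)\big(1+\epsilon\cos(Tx-\theta)\big)=f_0(x)\big(1\pm\epsilon\sin Tx\big)
\]
belongs to $\Psi$. Our two pairs are $(f^\theta,Q^\theta)$. By \eqref{eq:approx},
\[
\int f_0(x)\sin^2(Tx)\,dx=\tfrac12\big(1-\Phi_{f_0}(2T)\big)\ge\tfrac13 .
\]
At least half of this lower bound comes from a fixed bounded interval. By the Cauchy--Schwarz inequality, $\|f^{\pi/2}-f^{-\pi/2}\|_2^2\ge cT^{-2\beta}$.

Replace $f_0$ by $\tilde f_0$. The joint transform of the $p'$ measurements becomes a linear combination, with coefficients free of $\theta$, of the terms
\[
e^{i(j_1+\dots+j_{p'}-l)\theta}\ \Phi_{\tilde f_0}\Big(\sum_is_i+lT\Big)\prod_{i=1}^{p'}\Phi_{k_T}(s_i+j_iT),\qquad l\in\{-1,0,1\},\ j_i\in\Z .
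\]
Such a term can be nonzero only if $|j_1+\dots+j_{p'}-l|\,T<L+p'bT=T$. In that case it does not depend on $\theta$. By \eqref{eq:approx}, the two true laws of one unit therefore differ by at most $4n^{-2}$ in $\|\cdot\|_{\TV}$. By the two-point bound, every estimator has risk at least $cT^{-2\beta}$ at one of the two pairs.

\emph{Proof of (a).} Take $p'=2p-1$ and $1/(2p)<b<1/(2p-1)$. After symmetrizing and slightly contracting $f_*$, we may assume that it is even and supported in $[-1+r,1-r]$ for some $r>0$. Let $l=\lceil2\log n\rceil$ and $L=2el/r$, so that $T$ is of order $\log n$. Let $\zeta$ be the density proportional to $(\sin y/y)^{2l}$, where $y=Lx/(2l)$. Its transform is supported in $[-L,L]$. Its mass outside $[-r,r]$ is at most $C\sqrt l\,e^{-2l}\le n^{-2}/2$.

Take $\tilde f_0=f_**\zeta$, and let $f_0$ be the convolution of $f_*$ with $\zeta$ conditioned on $[-r,r]$. Then \eqref{eq:approx} holds, which gives the lower bound.

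Now suppose that the noise is known. Write any frequency as $u=jT+v$ with $|v|\le T/2$, and let $s(u)=(jT+v/p,v/p,\dots,v/p)\in\R^p$. Its coordinates sum to $u$. Since $b>1/(2p)$, \eqref{eq:noise} gives
\[
|q(s(u))|\ge c\lambda_j(1+v^2)^{-p}\ge c(1+|u|)^{-2p-3},
\]
uniformly in $T$. Estimate $\Phi(u)$ by $\widehat M(s(u),0)/q(s(u))$ for $|u|\le U$, and by $0$ otherwise. With $m$ units and $U\ge1$, the risk is at most $C(U^{4p+7}/m+U^{-2\beta})$. Hence $R_m(Q^\theta)\le Cm^{-c}$.

\emph{Proof of (b).} Take $p'=2$ and $b=1/4$, so that $T=2L$. Define $L$ by $\cosh(3L/2)=3\log n$. Then $L=\frac23\log\log n+O(1)$. Let $\xi$ be the real even function with $\|\xi\|_2=1$ whose transform is a positive multiple of $\exp(-\cosh3u)$. Since $3\times0.52<\pi/2$, a contour shift gives $|\xi(x)|\le Ce^{-0.52|x|}$. So $f_0=\xi^2$ belongs to $\Psi$, with a margin, when $a$ and $c_\beta$ are large.

Let $\xi_L$ be obtained by restricting the transform of $\xi$ to $[-L/2,L/2]$, and let $\tilde f_0=\xi_L^2$. Then
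\[
\|f_0-\tilde f_0\|_1\le2\|\xi-\xi_L\|_2\le C\exp(-\cosh(3L/2))\le n^{-2}.
\]
This gives the lower bound.

Now suppose that the noise is known, and let $m=\lceil n^{c_2}\rceil$. Constants may now depend on $c_2$. Put $U=m^{1/100}$ and
\[
I=\{u:\ |u|\le U,\ \operatorname{dist}(u,T\Z)\le0.24\,T\}.
\]
By \eqref{eq:noise}, $|\Phi_{Q^\theta}|\ge cU^{-5}$ on $I$. Choose $\check f\in\Psi$ such that $\Phi_{\check f}\Phi_{Q^\theta}$ is within $2m^{-1/3}$ of the empirical characteristic function on $m^{-1}\Z\cap[-U,U]$, and take $\check f=f_0$ if this is impossible. With probability at least $1-1/m$, the function $G=(\Phi_f-\Phi_{\check f})/(2a)$ satisfies $|G|\le m^{-1/4}$ on $I$. It is holomorphic and bounded by $1$ in the strip $|\Im z|<1$.

Let $|u|\le U/2$. There is a point $u_0$ with $[u_0-1,u_0+1]\subset I$ and $|u-u_0|\le0.52L+1$. By the two-constants theorem, $|G|\le m^{-c}$ on the disc $|z-u_0|\le1/4$. The Green function of the strip with pole $u_0$ is $-\log|\tanh(\pi(z-u_0)/4)|$. It is bounded on the boundary of this disc, and it is at least $e^{-\pi|u-u_0|/2}$ at $u$. The minimum principle for the nonnegative superharmonic function $-\log|G|$ gives
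\[
-\log|G(u)|\ge c\,e^{-0.26\pi L}\log m\ge c(\log n)^{0.45},
\]
because $0.26\pi\times\frac23<0.55$. Split the $L^2$ error at the frequency $\exp((\log n)^{0.42})$, as in \eqref{eq:split}. The loss is bounded on the remaining event. For large $n$, the risk of $\check f$ is therefore at most $\exp(-(\log n)^{2/5})$. \qed

\end{document}
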